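\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\E}{E}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Locate}{\textsc{Locate}}
\newcommand{\Resolve}{\textsc{Resolve}}

\title{The Diameter of a Simple Polygon\\ in Linear Time and Constant Workspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized algorithm that finds the diameter of a simple polygon in expected linear time and constant workspace. Its answer is always correct. This settles, for randomized algorithms, a question of Abrahamsen and Walczak. The previous approaches go through the convex hull, and they need workspace $n^{\Omega(1)}$ for linear time and quadratic time for constant workspace. More generally, for any two simple polygons, disjoint or not, the algorithm lists pairs of corners among which are all the vertices of the Minkowski sum of the two convex hulls. Thus it visits every position of the rotating calipers without computing either hull.
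\end{abstract}

\section{Introduction}

The diameter of a polygon is the largest distance between two of its points. The classical way to find it has two steps. One first computes the convex hull, which takes linear time for a simple polygon~\cite{Mel87}. One then rotates two parallel supporting lines around the hull and examines the pairs of corners that they touch~\cite{Sha78,Tou83}. The second step needs only two pointers, but the first needs a stack that may be as large as the input.

We show that the stack can be dispensed with. Given two simple polygons with $n$ corners in total, our algorithm reports a list of pairs of corners that contains every pair touched by parallel, equally oriented supporting lines. It takes $O(n)$ expected time and $O(1)$ words of workspace. Within the same bounds one can therefore maximize any convex function over the Minkowski sum of the polygons. In particular, one can find the diameter of a simple polygon in any norm, or a farthest pair of points of two simple polygons.

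We work in the \emph{constant workspace model}~\cite{AMRW11,BKM18}. Each polygon is a read-only array of its corners in cyclic order, the output is a write-only stream, and the algorithm has $O(\log n)$ further bits. Operations on words, and sign tests of bounded degree on a bounded number of corners, take constant time. A random bit can be used again only if it has been stored.

Abrahamsen and Walczak~\cite{AW18} showed that the common tangents of two disjoint simple polygons can be found in linear time in this model, and they asked whether the same is true of the diameter. The bounds published so far come from running two copies of a convex hull algorithm side by side. Gift wrapping~\cite{Jar73} gives $O(n^2)$ time with $O(1)$ words. The compressed stack of Barba et al.~\cite{BKL15} gives $O(n^2\log n/2^s)$ time with $O(s)$ words for $s=o(\log n)$, time $O(n\log^2n)$ with $O(\log n)$ words, and linear time with $O(n^\varepsilon)$ words. For points sorted by one coordinate, the algorithm of Chan and Chen~\cite{CC07} gives $O(n\log_pn)$ expected time with $O(p\log_pn)$ words. None of these methods reaches linear time with $n^{o(1)}$ workspace. The diameter differs from a common tangent in that a linear number of unrelated pairs compete for it, so there is no single candidate that can be improved step by step.

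Here is an outline of the algorithm. We cut the range of directions into $k\approx\log^{1/4}n$ intervals, cut both polygons at the corresponding extreme corners, and recurse. Finding these corners exactly would take linear time on every level of the recursion. Instead, we guess them from a sample, in sublinear time. A wrong guess is discovered for free: the subproblem that contains the true extreme corner returns one bit which says that something is amiss. We then scan the affected subproblems and repair the damage. Guesses go wrong only in proportion to the part of the input that is cheap, because it lies in a long pocket of a hull or is matched with very few corners of the other polygon. We process the subproblems from left to right or from right to left according to a coin toss. With constant probability, an error is then discovered before we have recursed on the cheap part, and this saving pays for the repairs.

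The algorithm of~\cite{AW18} is our basic subroutine. We use it to run Melkman's algorithm~\cite{Mel87} on blocks of corners; hull algorithms on blocks appear in~\cite{CC07}. Dividing a problem by a random sample goes back to Clarkson and Shor~\cite{CS89}. Saving recursive calls by a random order is in the spirit of Chan's optimization technique~\cite{Cha99}, and short seeds were used to regenerate random choices in limited workspace by Har-Peled~\cite{HP16}.

Section~\ref{sec:terms} fixes the terminology and collects the geometric tools. Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:correct} proves that it is correct and uses constant workspace, and reduces the time bound to one lemma, which is proved in Section~\ref{sec:main}. Section~\ref{sec:end} removes the general position assumption and lists some open problems.

\section{Basic terminology and notation}\label{sec:terms}

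Let $P$ and $Q$ be simple polygons with $n$ corners in total, both oriented counterclockwise. Until the last section, we assume that the lines spanned by pairs of corners are distinct, pairwise non-parallel, and not parallel to a coordinate axis. A corner is \emph{convex} if its polygon turns left there, and \emph{reflex} otherwise. A \emph{chain} is a path of consecutive corners of one polygon.

Directions are ordered counterclockwise. A direction is \emph{generic} if it is not normal to a line spanned by two corners. If $\alpha$ is such a normal, then $\alpha^-$ and $\alpha^+$ denote the directions infinitesimally before and after it. A corner $u$ \emph{beats} a corner $v$ in direction $\theta$ if $\langle u,\theta\rangle>\langle v,\theta\rangle$. The corner of a chain $W$ that beats all others is \emph{extreme} and is denoted by $\ext(W,\theta)$. One chain beats another if its extreme corner does. The pairs $(\ext(P,\theta),\ext(Q,\theta))$, for generic $\theta$, are the \emph{wanted pairs}. Their sums are the vertices of $\conv P+\conv Q$, and their corners are convex.

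The following property of simple chains is well known; it underlies~\cite{Mel87}.

\begin{lemma}\label{lem:order}
Let $s$ and $t$ be the first and the last corner of a chain $W$ that are vertices of $\conv W$. Going counterclockwise around $\conv W$ from $s$ to $t$, the indices increase and all intermediate vertices are convex corners. Going on from $t$ to $s$, the indices decrease and all intermediate vertices are reflex corners.
\end{lemma}

The hull edges from $s$ to $t$ form the \emph{rising path} of $W$. An edge of $W$ lies \emph{under} a rising hull edge if it comes between the two endpoints of that hull edge along $W$.

\begin{lemma}\label{lem:tools}
The following can be done deterministically with $O(1)$ words of workspace.
\begin{enumerate}[label=(\alph*)]
\item For disjoint chains $X$ and $Y$ of one polygon, the directions in which $Y$ beats $X$ form an arc, possibly empty or full. It can be found in $O(|X|+|Y|)$ time. We call its first endpoint the \emph{transition} from $X$ to $Y$.
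\item Let $W$ be divided into $m$ disjoint consecutive blocks of at most $b$ corners. The cyclic list of blocks containing $\ext(W,\theta)$, as $\theta$ rotates, can be found in $O(mb)$ time with $O(m\log m)$ additional bits.
\item The directions $\theta$ for which $\ext(W,\theta)$ is convex form an arc along which its index does not decrease. This arc can be found in $O(|W|)$ time.
\item If both ends of $W$ are vertices of $\conv W$, then its rising path can be listed in order in $O(|W|\log^3|W|)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The main theorem of~\cite{AW18} says that in linear time and constant workspace one can find the two outer common tangents of two disjoint simple polygons, or report that their hulls are nested. We apply it to infinitesimally thin polygons around $X$ and $Y$, obtained by following each chain forward and returning along a copy whose corners are displaced to its left side. Each displaced corner is computed on demand from the corner and its neighbors.

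(b) Add the blocks in order, maintaining the list. The direction separating two neighbors in the list is a transition, which we recompute when needed. By Lemma~\ref{lem:order}, the block numbers in the list have a single local maximum $Z$, and the directions won by a new block $Y$ form an arc. If this arc is nonempty, it meets the closed arc of $Z$, since otherwise both $Y$ and $Z$ would be local maxima. So we compare $Y$ with $Z$ and then walk outward in both directions, deleting the entries whose arcs $Y$ wins entirely. This uses (a) $O(m)$ times in total.

(c) By Lemma~\ref{lem:order}, it suffices to find the directions in which $s$ and $t$ are extreme. For $t$, maintain a subchain $I$ containing $t$ and the arc $J$ of directions whose extreme corner is in $I$. Halve $I$. If the second half beats the first somewhere in $J$, keep the second half and that part of $J$. Otherwise keep the first half and all of $J$. The costs decrease geometrically. The case of $s$ is symmetric.

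(d) Take a complete binary tree on the corners. For every right sibling of an ancestor of the current vertex $a$, keep one bit that says whether it contains a vertex of the path. The next vertex $a'$ is in the lowest such node $Y$ and is found by scanning $Y$. Let $Y'$ be the second lowest such node, or $Y$ if there is none. Each new bit belongs to a node $Z\subset Y$. It is determined by the path edge that passes over the beginning of $Z$, which is a transition between two parts of the chain from $a'$ to the end of $Y'$. Hence the step costs $O(|Y'|\log|W|)$. A node serves as $Y'$ only $O(\log|W|)$ times, because the corresponding nodes $Y$ are strictly nested. The bits are initialized in the same way, with the root as $Y$.
\end{proof}

\paragraph{Boxes.}
We treat the four quadrants of directions separately. Fix one of them, $\Theta_0$. Let $A$ be the chain of $P$ between its extreme corners for the first and the last direction of $\Theta_0$, and define $B$ likewise for $Q$. Number the corners of each from $0$.

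A \emph{cut} is a triple $(\theta,a,b)$, where $\theta\in\Theta_0$ and $a$ and $b$ are convex corners of $A$ and $B$. A \emph{box} $R$ is given by two cuts $(\theta_1,a_1,b_1)$ and $(\theta_2,a_2,b_2)$ with $\theta_1\le\theta_2$, $a_1\le a_2$ and $b_1\le b_2$. It has the interval of directions $\Theta(R)=[\theta_1,\theta_2]$ and the two \emph{ranges} $[a_1,a_2]$ and $[b_1,b_2]$. One box is \emph{contained} in another if this holds for the directions and for both ranges. Boxes are \emph{consecutive} if the second cut of each is the first cut of the next.

Let $k$ be the least power of two with $k^4\ge\log_2n$, and put
\[
\lambda=k^4,\qquad w=\lambda^5 .
\]
We may assume that $k$ exceeds any given constant, as otherwise $n$ is bounded. Each of $A$ and $B$ is either \emph{ordinary}, and then its edges have length $1$, or \emph{light}, and then its edges have length $w$. Initially both are ordinary. From now on, all lengths and distances along chains are measured in this way. The \emph{size} of a box is the total length of its ranges. A box of size $N$ is \emph{balanced} if its range in each ordinary chain is longer than $N/w$.

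For a power of two $\kappa\ge w$, the \emph{cells} of length $\kappa$ are the groups of corners numbered $jm,\dots,(j+1)m-1$, where $m=\kappa$ in an ordinary chain and $m=\kappa/w$ in a light one. The \emph{envelope} of a range is the union of the cells that it meets. With respect to given cells, a box is \emph{valid} if the corners of each of its two cuts are extreme in the envelopes, in the direction of that cut. A valid box remains valid when the cells are refined.

We also need a weaker property, which does not depend on cells. A box is \emph{tidy} if the following holds for its range $[a_1,a_2]$, and likewise for $[b_1,b_2]$. Whenever a convex corner $v$ is extreme in $[a_1,a_2]$ for a direction $\theta\in\Theta_0$,
\begin{equation}\label{eq:tidy}
v\ne a_1\ \Longrightarrow\ \theta>\theta_1
\qquad\text{and}\qquad
v\ne a_2\ \Longrightarrow\ \theta<\theta_2 .
\end{equation}
By Lemma~\ref{lem:tools}(c), tidiness can be tested in linear time.

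\begin{lemma}\label{lem:tidy}
\begin{enumerate}[label=(\alph*)]
\item In a valid box $R$, as $\theta$ runs through $\Theta(R)$, the extreme corner of each envelope runs along the rising path from the first corner of the range to the last. Every valid box is tidy.
\item A union of consecutive tidy boxes is tidy. If $\theta$ is interior to the interval of one of them, and the wanted pair for $\theta$ lies in the ranges of the union, then it lies in the ranges of that box.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from Lemma~\ref{lem:order}, as the corners of cuts are convex. Let $v\ne a_1$ be as in~\eqref{eq:tidy}. It lies on the rising path of $[a_1,a_2]$, so it is extreme for some $\theta'\in(\theta_1,\theta_2]$. If $\theta\le\theta_1$, then $v$ is extreme for all directions between $\theta$ and $\theta'$, including $\theta_1$, a contradiction. The other implication is symmetric.

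(b) Let $v$ be convex and extreme in the union for $\theta$. Unless $v$ is the first corner of the union, it is not the first corner of the first box containing it. Hence $\theta$ comes after the first direction of that box. Symmetrically, unless $v$ is the last corner of the union, $\theta$ comes before the last direction of the last box containing $v$. Both claims follow.
\end{proof}

\section{Algorithm}\label{sec:alg}

The procedure $\Solve(R,d)$ receives a box $R$, which need not be valid. It reports the wanted pair of every generic $\theta\in\Theta(R)$ for which that pair lies in the ranges of $R$, and possibly other pairs. It returns one bit, which says whether $R$ is tidy. The counter $d$ serves only to limit the workspace. The first call is made with $d=0$ on the box formed by $\Theta_0$, $A$ and $B$.

Let $\eta>0$ be a small absolute constant, fixed in Section~\ref{sec:main}. Put $\gamma=\eta^2/k$, and let $d_{\max}=O(k\log\log n)$ be the least integer with $(1+\gamma)^{d_{\max}}\ge\lambda^3$. Let $N$ be the size of $R$, and let $\bar N$ be the least power of two that is at least $N$. The call uses the lengths
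\[
\nu=N/k,\qquad \rho=\bar N/\lambda^{40},\qquad \varphi=\bar N/\lambda^{60},\qquad \kappa=\bar N/\lambda^{200},
\]
and cells of length $\kappa$. These refine the cells of its caller. We made no attempt to optimize the exponents. The terms used in the following pseudocode are explained below it.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1:} $\Solve(R,d)$
\begin{enumerate}[itemsep=0pt,topsep=3pt]
\item If $N\le\lambda^{300}$, or $d=d_{\max}$, or both chains are light, then solve $R$ directly and return whether it is tidy.
\item If $R$ is not balanced, then make an ordinary chain whose range has length at most $N/w$ light, and return $\Solve(R,0)$.
\item Divide $R$ into pieces, which are slabs and gaps. Mark all gaps.
\item Toss a coin, and go through the slabs forward or backward accordingly. For each slab $s$ that is unmarked at its turn, call $\Solve$ on $s$, and mark $s$ if it is not tidy.
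\item Call $\Resolve$ on every maximal run of consecutive marked pieces.
\item If some marked piece beats a cut of $R$ itself, then test whether $R$ is tidy and return the result. Otherwise return ``tidy''.
\end{enumerate}
The recursive calls in steps 4 and 5 receive $d+1$ if some piece is marked, and $d$ otherwise. A chain made light in step 2 remains light until that call returns.}}

\paragraph{Probes and labels.}
A \emph{probe} is an edge in a range of $R$ that joins two cells. The \emph{mass} of a set of probes is $\kappa$ times their number. For a probe $x$, take the cells of the envelope within distance $\rho$ before $x$ and those within distance $\rho$ after $x$, and let $\alpha$ be the transition from the former chain to the latter. The \emph{label} of $x$ is $\alpha^+$. If $\alpha$ does not exist or $\alpha^+\notin\Theta(R)$, the label is the first direction of $R$. We order the probes of both chains by label, breaking ties by position.

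We draw three independent samples of probes: $S_1$ of size $\lambda^{25}$, and $S_2$ and $S_3$ of size $\lambda^2$. The elements of each sample are uniform and $2000$-wise independent. They are generated by a random polynomial over a field with $\lambda^{O(1)}$ elements, so a seed of $O(\log\log n)$ bits suffices. The field is taken large enough that the bias in mapping it onto the probes can be ignored.

\paragraph{Guessing extreme corners.}
The procedure $\Locate(\theta)$ scans some cells in each of the two envelopes and returns, for each chain, the extreme corner among those scanned. In a light chain it scans the whole envelope. In an ordinary chain it scans the first cell. It also takes the last $\lambda^{10}$ probes of $S_1$, in label order, that belong to this chain and have labels at most $\theta$. It scans all cells within distance $N/\lambda^{15}$ of these probes.

\paragraph{Slabs and gaps.}
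Put $t=\lambda^2/k$ and choose a random integer $o\in[t/2,3t/2)$. Take the elements of $S_2$ of ranks $o,o+t,\dots,o+(k-2)t$ in label order. The label $\theta$ of each of them, together with $\Locate(\theta)$, is a \emph{guess}. The $k-1$ guesses and the two cuts of $R$ delimit $k$ \emph{candidates}. The $k-1$ chosen probes divide all probes, in label order, into $k$ intervals. Let $X_s$ be the interval that corresponds to a candidate $s$. We call $s$ \emph{admissible} if it is a box contained in $R$, its size is between $\nu/4$ and $4\nu$, and the mass of each of the following sets, as estimated from $S_3$, is at most $\eta\nu$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the probes in the ranges of $s$ that are not in $X_s$;
\item the probes in $X_s$ for whose label $\Locate$ returns a corner outside the ranges of $s$.
\end{enumerate}
Consider the families of admissible candidates whose ranges are edge-disjoint and occur, in both chains, in the order of their directions. By dynamic programming, choose such a family of maximum total size. Its members are the \emph{slabs}. Each maximal run of unchosen candidates is replaced by one box, called a \emph{gap}, between the adjacent cuts of slabs or of $R$. The slabs and gaps are the \emph{pieces}. They are consecutive boxes whose union is $R$.

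\paragraph{Marking.}
A piece $p$ \emph{beats} a cut $(\theta,a,b)$ if a corner in an envelope of $p$ beats $a$ or $b$, respectively, in direction $\theta$. When $p$ is first marked, we test it against the cuts of all pieces. To do so, we divide each envelope into $k$ blocks, apply Lemma~\ref{lem:tools}(b), and scan one block per cut. We then mark further pieces by the following rules, until no rule applies:
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item if $p$ is a gap, mark its neighbors;
\item if $p$ beats a cut between two pieces, mark these two pieces;
\item if $p$ beats a cut of $R$, mark all pieces.
\end{enumerate}
A slab is \emph{solved} if step 4 makes a recursive call on it, and \emph{late} if it is solved and eventually marked. All pieces that are not solved are \emph{deferred}.

\paragraph{Resolving a run.}
Given a run $R'$, the procedure $\Resolve$ applies Lemma~\ref{lem:tools}(c) to its envelopes. This gives at most four subintervals of $\Theta(R')$ on which both extreme corners are convex and have nondecreasing indices. With the extreme corners at its ends, each subinterval defines a valid box $D$, called a \emph{core}. If $R'$ is valid, then it is its own only core.

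At either end of a core $D$, we cut off the maximal part in which neither extreme corner changes its cell. We report the pairs of that part by merging the two rising paths of Lemma~\ref{lem:tools}(d). We divide the rest as follows. Using Lemma~\ref{lem:tools}(b) with dyadic blocks of length $\bar N/k$, we find the normals $\alpha$ at which one of the extreme corners changes its block. We end a box at each $\alpha^-$ and start the next one at $\alpha^+$, with the extreme corners as the corners of the cuts. Each of these boxes is divided in the same way with blocks $k$ times shorter, and so on in depth-first order, until the blocks have length $\varphi$. This takes $240$ levels.

The resulting boxes are the \emph{fragments}. They are valid, edge-disjoint, and of size at most $2\varphi$. We call $\Solve$ on each fragment that is not contained in a solved slab. On each level, the number of boxes is at most the number of blocks that meet the envelopes. Hence $\Resolve$ takes time $O(\nu)$ plus linear in the size of $R'$, not counting the recursive calls.

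\paragraph{Solving directly.}
In step 1 we find the cores of $R$, using single corners as cells. If $N\le\lambda^{300}$, we divide them as above until the blocks are single corners, and report the resulting pairs. This takes $O(1)$ levels and $O(N+1)$ time. Otherwise we use Lemma~\ref{lem:tools}(d). This takes $O(\lambda^3N)$ time, and only $O(N)$ time if both chains are light.

\begin{theorem}\label{thm:main}
Given two simple polygons with $n$ corners in total, Algorithm~1, run on the four quadrants, reports a list of pairs of corners that contains every wanted pair. It always uses $O(1)$ words of workspace, and its expected running time is $O(n)$.
\end{theorem}

\begin{corollary}\label{cor:diam}
Let $f$ be a convex function on the plane whose values can be compared in constant time. The maximum of $f(p+q)$ over $p\in P$ and $q\in Q$ can be found in expected linear time and constant workspace. In particular, so can the diameter of a simple polygon and a farthest pair of points of two simple polygons.
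\end{corollary}

\section{Correctness of Algorithm 1}\label{sec:correct}

\begin{lemma}\label{lem:correct}
For all random choices, $\Solve(R,d)$ reports the required pairs and returns whether $R$ is tidy.
\end{lemma}

\begin{proof}
The recursion terminates, since sizes shrink in steps 4 and 5, and step 2 occurs at most twice along any branch. We use induction. Step 1 is clearly correct. Fix a generic $\theta\in\Theta(R)$ whose wanted pair lies in the ranges of $R$. We may assume that $\theta$ is not an axis direction, so it is not the direction of any cut.

Suppose that the pair lies in the ranges of a run $R'$ with $\theta\in\Theta(R')$. Its corners are convex and extreme in the envelopes of $R'$, so they lie in the core that has $\theta$ among its directions. The pair is therefore reported in an end part, or by the call on a fragment, or by the call on a solved slab containing that fragment.

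If (M3) was applied, then $R$ is the only run and we are done. Otherwise, each cut at the end of a run is a cut of $R$ or of an unmarked slab, so no marked piece beats it. Hence all runs are valid, and therefore tidy. The unmarked slabs are solved and tidy. By Lemma~\ref{lem:tidy}(b), $R$ is tidy, and the pair lies in the ranges of the run or unmarked slab that has $\theta$ among its directions. It is reported in either case.
\end{proof}

For a call that reaches step 3, a quantity is \emph{negligible} if it is $O(N/\lambda)$, where the constant may depend on $\eta$.

\begin{lemma}\label{lem:space}
Algorithm~1 can be implemented with $O(\log n)$ bits. The time charged to a call that reaches step 3, apart from its recursive calls, is linear in the total size of its marked pieces, plus a negligible term.
\end{lemma}

\begin{proof}
Only the active call keeps its box explicitly. Its temporary data are $O(1)$ words and tables of $O(k\log\log n)$ bits.

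Apart from the two directions of $R$, every direction in a cut that the call must remember is $\alpha^\pm$ for a transition $\alpha$ between two of its cells. Every corner of such a cut is extreme in its cell. So a cut is described by four cells and $O(1)$ bits, and it is recomputed from them in $O(\kappa)$ time. We name these cells by their offsets from the first cells of the envelopes of $R$, which takes $O(\log\log n)$ bits. While the call is suspended, those first cells are in turn named by their offsets from the cells containing the first corners of its child. Absolute positions are recovered by walking up the stack.

A suspended call with no marked piece stores its seeds, the offset $o$, the coin, its cell length, its position in step 4, and the description of its current child. This is $O(\log\log n)$ bits. On resuming, it recovers its box from the descriptions held by its ancestors, and it recomputes its pieces from the seeds. Sizes shrink by a factor of at least $k/4$ in steps 4 and 5, and at most double in step 2. So the depth is $O(\log n/\log\log n)$, and these records take $O(\log n)$ bits together.

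A suspended call with a marked piece also stores its pieces, their status, and the tables of $\Resolve$. This is $O(k\log\log n)$ further bits. The counter $d$ ensures that at most $2d_{\max}$ such calls are on the stack. Together they take $O(k^2(\log\log n)^2)=o(\log n)$ bits.

We turn to the time. The pieces are computed $O(k)$ times, with $O(\lambda^3)$ invocations of $\Locate$ in total. Each invocation scans $O(N/\lambda^5)$ corners and, selecting by repeated passes over $S_1$, computes $O(\lambda^{35})$ labels in $O(\rho)$ time each. All this is negligible, as is the ranking of $S_2$.

We charge the recomputation of a cut to the call that created it. A call creates $O(\lambda^{60})$ cuts and resumes $O(\lambda^{60})$ times. It passes the directions of its own cuts only to its first and last slab, because the end parts of the cores are cut off. So each cut is needed by $O(\lambda)$ calls, and the total charge $O(\lambda^{122}\kappa)$ is negligible.

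Finally, marking a piece takes time linear in its size, plus $O(k\kappa)$. By (M1), every run contains a slab or equals $R$, so it has size at least $\nu/4$ and is resolved in linear time. The test in step 6 is made only if all pieces are marked.
\end{proof}

The remaining work lies in the following lemma, which we prove in the next section.

\begin{lemma}\label{lem:main}
The expected running time of $\Solve(R,0)$ on a box of size $N$ is $O(N+1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:diam}]
The four initial boxes are found in linear time and stored explicitly. The theorem follows from Lemmas \ref{lem:correct}--\ref{lem:main}. A convex function attains its maximum over $\conv P+\conv Q$ at a vertex, so it suffices to keep the best pair reported. For the diameter, let $f$ be the norm and let $Q=-P$. For a farthest pair of two polygons, replace the second one by its reflection in the origin.
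\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

We first study the random choices of a single call that reaches step 3. We then set up an induction, and carry it out for arbitrary boxes and for valid boxes.

\subsection{What the samples guarantee}

Let $W$ be a union of consecutive cells of an envelope of $R$. A rising hull edge of $W$ is \emph{short} if the part of $W$ under it has length at most $\rho$. The edges under short hull edges are \emph{solid} in $W$. Suppose that a solid probe is at distance more than $2\rho$ from the ends of $W$, and that its hull edge has normal $\alpha$ with $\alpha^+\in\Theta(R)$. Then its label is $\alpha^+$, because this hull edge is also a hull edge of the cells used to compute the label. If $W$ is the whole envelope, the condition on the distance is not needed.

We call the samples \emph{typical} if the following three conditions hold.
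\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item For every $W$ and every interval of $W$ whose solid probes have mass at least $N/\lambda^{24}$, one of these probes is in $S_1$.
\item Every set $X_s$ has mass between $0.4\nu$ and $1.6\nu$.
\item All estimates made from $S_3$ are correct to within $\eta\nu/2$.
\end{enumerate}
A sum $Y$ of $\tau$-wise independent indicators with mean $m$ satisfies
\[
\Pr[|Y-m|\ge a]\le8\bigl((\tau m+\tau^2)/a^2\bigr)^{\tau/2}
\]
for even $\tau\ge4$~\cite{BR94}. Condition (T1) concerns $O(\lambda^{800})$ fixed sets, each containing $\Omega(\lambda)$ sample elements in expectation. Condition (T2) holds if $S_2$ estimates the mass of each of the $O(\lambda^{400})$ intervals of the label order to within $\nu/20$. Condition (T3) concerns $2k$ sets that do not depend on $S_3$. With $\tau=2000$, a union bound shows that the samples are typical with probability $1-O(1/\lambda)$.

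\begin{lemma}\label{lem:hidden}
Assume (T1), and let $D$ be a core, or $R$ itself if $R$ is valid. Each ordinary chain contains $O(\lambda^{40})$ \emph{hidden intervals}, of total length $O(N/\lambda^9)$, with the following property. If $\theta\in\Theta(D)$ and $\Locate(\theta)$ does not scan the extreme corner $v$ of the envelope of $D$, then a hidden interval contains $v$ and the parts of the range under the short hull edges at $v$.
\end{lemma}

\begin{proof}
Consider the probes of $S_1$ in the range of $D$ that are solid in its envelope and at distance more than $2\rho$ from the ends. Their labels are nondecreasing along the chain, and they divide the range into stretches. Call a stretch \emph{poor} if it is the first or the last, or it is longer than $N/\lambda^{15}$, or at least $\lambda^{10}$ elements of $S_1$ lie between its two bounding probes in label order. There are $O(\lambda^{15})$ poor stretches. If $v$ lies in any other stretch, then $\theta$ is between the labels of its bounding probes. Hence $\Locate(\theta)$ selects the first of these probes and scans the entire stretch.

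Extend each poor stretch to the ends of the hull edges above its bounding probes. Then delete the edges that are not solid; they lie under $O(\lambda^{40})$ hull edges. What remains are $O(\lambda^{40})$ intervals, possibly single corners, with the required property. By (T1), their total length is $O(\lambda^{15})(N/\lambda^{24}+\rho)+O(\lambda^{40})\kappa=O(N/\lambda^9)$.
\end{proof}

The next lemma says that an edge is rarely handed to two expensive recursive calls. Let $L$ be the total size of the late slabs, and let $U$ be the total size of the deferred pieces. The marked pieces have total size $L+U$.

\begin{lemma}\label{lem:twice}
If the samples are typical, then the edges of late slabs that belong to balanced fragments on which $\Solve$ is called have total length $O(\eta)L$, plus a negligible term.
\end{lemma}

\begin{proof}
There are $O(\lambda^{60})$ fragments, so we may count the mass of probes instead of the length of edges. We disregard the following.
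\begin{itemize}[itemsep=0pt]
\item The $O(k)$ fragments that contain the direction of a cut of a piece, or an edge incident to a corner of such a cut.
\item The probes within distance $2\rho$ of the ends of the envelope of their core.
\item The balanced fragments that meet a hidden interval of their core. Since they are balanced, their total size is at most $w\cdot O(N/\lambda^9+\lambda^{40}\varphi)$ per core.
\end{itemize}
There are $O(k)$ cores, so all of this is negligible.

Let $x$ be a remaining probe of a late slab $s$, and let $G$ be its fragment. As $\varphi<\rho$, the probe is solid in the envelope of its core, so its label $\theta$ belongs to $\Theta(G)$. If $x\notin X_s$, then $x$ is in the set (i) of $s$. Otherwise $\theta\in\Theta(s)$. Then both $\Theta(G)$ and the range of $G$ containing $x$ are contained in those of $s$. Since $\Solve$ is called on $G$, the other range of $G$ is not contained in that of $s$, and hence is disjoint from it.

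That range of $G$ contains the corner $v$ that is extreme for $\theta$ in the envelope of the run. The corner $v$ is in a light chain or outside the hidden intervals, so $\Locate(\theta)$ scans it. It therefore returns $v$ or a corner outside the envelope of the run. In both cases the result is outside the range of $s$, because $s$ is part of the run. Thus $x$ is in the set (ii) of $s$. By admissibility and (T3), these two sets have mass at most $3\eta\nu$ together, while $s$ has size at least $\nu/4$.
\end{proof}

The coin is used through the following observation. Call a piece a \emph{source} if it is a gap or is not tidy. The rules (M1)--(M3) define a directed graph on the pieces, and the pieces marked in the end are exactly those reachable from a source. The sources and the graph do not depend on the coin or on the recursive calls.

\begin{lemma}\label{lem:coin}
Fix the pieces. A slab that is reachable from a source other than itself is deferred with probability at least $1/2$. Moreover, $\E L=O(\E U)$.
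\end{lemma}

\begin{proof}
A source is marked at the latest at its own turn, and then so is everything reachable from it. With probability $1/2$, its turn precedes that of the given slab.

Let $I$ be the set of slabs marked in the end, and let $I'$ consist of those reachable from a source other than themselves. A slab $s\in I\setminus I'$ is not tidy, and by (M1) it is not adjacent to a gap. By Lemma~\ref{lem:tidy}(a), it beats one of its own cuts. By (M2) or (M3), a neighboring slab is in $I'$. Hence $|I|\le3|I'|$. Now $L\le4\nu|I|$ and $\E U\ge\nu|I'|/8$.
\end{proof}

\subsection{The induction}

Let $R$ be valid. Sort the hull edges of both envelopes with normals in $\Theta(R)$ by their normals, and replace each of them by the chain edges under it, in order. This arranges all edges of $R$ along an interval of length $N$, the \emph{path} of $R$. Let $\ell\in[N/\lambda^{50},N]$ be a power of two. A point $x$ of the path is \emph{$\ell$-slim} if
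\begin{itemize}[itemsep=0pt]
\item it lies under a hull edge that spans a length of at least $\ell$, or
\item in the part of the path within distance $\ell$ of $x$, the edges of some ordinary chain have total length at most $\ell/\lambda^7$.
\end{itemize}
A point is \emph{slim} if it is $\ell$-slim for some $\ell$. Its \emph{rank} is then
\[
r(x)=1+\log_{k/4}(\ell\lambda^{50}/N)
\]
for the largest such $\ell$. All other points have rank $0$. We have $r(x)\le401$. With $\delta=1/1000$, this gives $\delta(r(x)+1)\le1/2$.

We prove Lemma~\ref{lem:main} for two light chains, then for one, and then for none. The first case is step 1. So fix which chains are light, and assume the lemma for calls with more light chains. A call is \emph{easy} if it ends in step 1 or 2. There is a constant $c$ with two properties. An easy call takes expected time at most $c(1+\gamma)^dN$, plus $O(1)$ that we charge to its caller. Any other call is charged at most $c(L+U)$ plus a negligible term. \emph{We measure time in units of $c/\eta^2$.}

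An edge of $R$ is \emph{idle} if it belongs to a deferred piece but to no balanced fragment. In an easy call, all edges are idle. Let $V$ be the total length of the idle edges. Put
\[
\mu=(1+\gamma)^d\,(1+c'/\lambda)^{\lfloor\log_2(N+1)\rfloor}.
\]
We show by induction on $N$ that, for suitable constants $c_1\ge1$ and $c'$, the expected time of $\Solve(R,d)$ is at most
\begin{align}
&\mu\,\bigl((1+c_1\eta)N-\E V\bigr) &&\text{for every box $R$,}\label{eq:any}\\
&\mu\,\Bigl(N-\delta\int r(x)\,dx\Bigr) &&\text{for every valid box $R$.}\label{eq:valid}
\end{align}
For $d=0$ we have $\mu=O(1)$, so \eqref{eq:any} implies Lemma~\ref{lem:main}. We choose $c_1$ first, then $\eta$ with $c_1\eta\le1$, and then $c'$. Except in negligible terms, the constants hidden in $O(\cdot)$ do not depend on $\eta$.

An easy call takes expected time at most $\eta^2\mu N$, which satisfies both bounds. Consider any other call, and put $\mu'=\mu/(1+c'/\lambda)$. The factor $\mu$ of each child is at most $\mu'$ if no piece is marked, and at most $(1+\gamma)\mu'$ otherwise. The children have total size $O(N)$. So the factor $1+\gamma$ adds at most $\mu'\cdot O(\gamma N)=\mu'\cdot O(\eta^2\nu)$, and it does so only if $L+U\ge\nu/4$. For the same reason, atypical samples add only $\mu'$ times a negligible amount to the expectation. We therefore restrict all expectations below to typical samples.

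Unbalanced fragments give easy calls. Balanced fragments are valid, so by~\eqref{eq:valid} each costs at most its size times its factor $\mu$. By Lemma~\ref{lem:twice}, those on which we recurse have total size at most $U-V+O(\eta)L$, up to a negligible term. Let $T(s)$ denote an inductive bound for the call on a slab $s$, without its factor $\mu$. Then the expected time, divided by $\mu'$, is at most
\begin{equation}\label{eq:step}
\E\Bigl[\;\sum_{s\text{ solved}}T(s)+U-V+O(\eta)L+O(\eta^2)U\Bigr]+O(N/\lambda).
\end{equation}
The expressions in parentheses in \eqref{eq:any} and \eqref{eq:valid} are at least $\eta N$. For large $c'$, the factor $\mu/\mu'$ therefore absorbs every negligible term. It remains to bound the expectation in \eqref{eq:step} by these expressions, up to negligible terms.

\begin{proof}[Proof of \eqref{eq:any}]
The solved slabs have total size $N-U$, so $\sum T(s)\le(1+c_1\eta)(N-U)$. The expectation in \eqref{eq:step} is thus at most
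\[
(1+c_1\eta)N-\E V-c_1\eta\E U+O(\eta)\E(L+U).
\]
By Lemma~\ref{lem:coin}, the sum of the last two terms is nonpositive if $c_1$ is a large enough absolute constant.
\end{proof}

\subsection{Proof for valid boxes}

Let $R$ be valid, and let $\sigma$ be the total length of its slim points. A guess is \emph{true} if its corners are extreme in the envelopes of $R$, and \emph{false} otherwise. A candidate is true if both of its ends are true guesses or cuts of $R$, and false otherwise. A true candidate is a valid box, and its path is an interval of the path of $R$.

We show first that slim points are cheap, and then that they account for all errors.

\begin{lemma}\label{lem:cheap}
Any family of disjoint intervals of the path that are paths of balanced boxes of size at most $2\varphi$ covers a negligible length of slim points.
\end{lemma}

\begin{proof}
Such a box contains no hull edge spanning a length of $N/\lambda^{50}$ or more. Fix an ordinary chain, and consider the points that are slim because of this chain. Cover them by some of the neighborhoods that witness this, using each point of the path at most twice. These are $O(\lambda^{50})$ intervals, whose radii sum to $O(N)$. Within one of radius $\ell$, the balanced boxes cover a length of at most $w\ell/\lambda^7+4\varphi$. The sum is negligible.
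\end{proof}

\begin{lemma}\label{lem:errors}
Up to negligible terms, the expected total size of the false slabs is $O(\sigma)$, and we have $\E L=O(\sigma)$ and $\E U=O(\sigma/\eta)$.
\end{lemma}

\begin{proof}
Call a probe \emph{bad} if it is not solid in the envelope of $R$, or if $\Locate$ gives a false result for its label. Let $\beta$ be the mass of the bad probes. We claim that, under (T1), $\beta\le\sigma$ up to a negligible term.

The probes that are not solid lie under $O(\lambda^{40})$ hull edges, all of whose points are slim. For a hidden interval $H$ of $R$, consider the maximal interval of the path during which the position in that chain stays in $H$. By Lemma~\ref{lem:hidden}, every solid bad probe lies in one of these $O(\lambda^{40})$ intervals. Let $\ell$ be the least power of two that is at least $N/\lambda^{50}$. The points of the interval for $H$ that are not $\ell$-slim have total length $O(\lambda^7|H|+\ell)$. Indeed, apart from those within distance $\ell$ of its ends, each has a length of more than $\ell/\lambda^7$ of $H$ within distance $\ell$. Summed over all $H$, this is negligible. Passing from lengths to masses costs $O(\kappa)$ per interval, and the claim follows.

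The sample $S_2$ is independent of $S_1$, and each of its elements is used for a guess with probability at most $k/\lambda^2$. So the expected number of false guesses is $O(\beta/\nu)$, which bounds the size of the false slabs. No piece beats a true guess or a cut of $R$. Hence a marked slab is false or adjacent to a gap, and in the latter case it is deferred. Thus all late slabs are false, which bounds $\E L$.

Let $s$ be a true candidate. A solid probe is in the ranges of $s$ if and only if it is in $X_s$, except for the probes under two short hull edges. Every probe in the set (ii) of $s$ is bad. By (T2) and (T3), if $s$ is not admissible, then $X_s$ and the ranges of $s$ together contain bad probes of mass $\Omega(\eta\nu)$. A probe is counted in this way at most twice. Hence the number $m$ of candidates that are false or inadmissible satisfies $\E m=O(\beta/(\eta\nu))$.

The true admissible candidates form one of the families among which the slabs were chosen. Their total size is $N-O(m\nu+\beta)$, up to a negligible term. So the gaps have total size $O(m\nu+\beta)$, up to a negligible term. By the same maximality, the true admissible candidates that were not chosen have total size at most that of the false slabs. Thus $O(m)$ candidates are unchosen, and there are $O(m)$ gaps. Every deferred slab is false or adjacent to a gap, which bounds $\E U$.
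\end{proof}

\begin{proof}[Proof of \eqref{eq:valid}]
Fix the pieces. We distribute the expectation of $\sum T(s)+U-V$ over the points of the path of $R$. We show that, up to negligible terms in total,
\begin{equation}\label{eq:charge}
\text{a slim point $x$ pays at most $1-\delta(r(x)+1)$, and any other point at most $1$,}
\end{equation}
apart from a surcharge of $O(\eta)$ times the size of each false slab.

A point of a deferred piece pays $1$ if it is in a balanced fragment, and $0$ otherwise. All runs are valid and bounded by true cuts. To see this, note that (M3) is never applied, so the runs and the unmarked slabs are tidy, and no run beats its own cuts. If a cut at the end of a run were false, the extreme corner $v$ of $R$ for its direction would lie outside the run. If $v$ were on the far side of the cut, the last or first tidy box containing $v$ would violate~\eqref{eq:tidy}; the same holds if $v$ were beyond the other end of the run. Hence the fragments are intervals of the path of $R$, and by Lemma~\ref{lem:cheap} the slim points of deferred pieces pay a negligible total. It remains to consider the slabs. Let $s$ be a slab of size $N'$. There are three cases.

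\emph{Case 1: $s$ is true.} If the call on $s$ is easy, every point pays at most $\eta^2$. Otherwise we use \eqref{eq:valid} for $T(s)$. Let $x$ be a slim point of $s$, and let $\ell$ be the scale that defines its rank. If $\ell>N'$, then $x$ is not slim because of a long hull edge. So an ordinary range of $s$ has length at most $N/\lambda^7\le N'/w$, and the call would be easy. Hence $\ell\le N'$, and $x$ is also $\ell$-slim in $s$. Since $N'\le4N/k$, its rank in $s$ is at least $r(x)+1$. This gives \eqref{eq:charge}.

\emph{Case 2: for the direction $\theta$ of one of the cuts of $s$, an extreme corner $v$ of $R$ lies outside the ranges of $s$.} Say that $v$ comes before the range of $s$, the other possibility being symmetric. Let $p$ be the last piece containing $v$. Then $v$ is not the last corner of $p$, and $\theta$ is not before the last direction of $p$. By \eqref{eq:tidy}, $p$ is not tidy, so it is a source. It beats a cut of $s$, so by Lemma~\ref{lem:coin}, $s$ is solved with probability at most $1/2$. Using \eqref{eq:any} for $T(s)$, we find that, apart from the surcharge, a slim point pays at most $1/2$ in expectation and any other point at most $1$.

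\emph{Case 3: $s$ is false, but its ranges contain the extreme corners of $R$ for the directions of both of its cuts.} Then they contain the extreme corners of $R$ for all of $\Theta(s)$. We use \eqref{eq:any} for $T(s)$, so we need a lower bound on the idle length in the call on $s$. If that call is easy, all edges are idle. Otherwise, say that the first cut of $s$ is false, and let $v$ be an extreme corner for its direction that differs from the corner of the cut.

Within the call on $s$, the first piece $p$ containing $v$ violates \eqref{eq:tidy}, so it is a source. It beats a cut of $s$, so every other piece is reachable from it by (M3). By Lemma~\ref{lem:coin}, each of these pieces is deferred with probability at least $1/2$. The piece $p$ itself is a gap, and hence deferred, or it has size at most $4N'/k\le\eta N'$, which we add to the surcharge.

The call on $s$ has $s$ as its only run, and the extreme corners of its envelopes for $\Theta(s)$ are those of $R$. So its fragments are intervals of the path of $R$. Those of different slabs are disjoint, as their directions are. By Lemma~\ref{lem:cheap}, over all slabs of this case together, only a negligible length of the slim points of $R$ lies in balanced fragments. Up to these exceptions, each slim point of $s$ is idle with probability at least $1/2$. Apart from the surcharge, it therefore pays at most $1/2$, and any other point pays at most $1$.

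This proves \eqref{eq:charge}. By Lemma~\ref{lem:errors}, the surcharges and the terms $O(\eta)L+O(\eta^2)U$ have expected sum $O(\eta)\sigma$, up to negligible terms. Hence the expectation in \eqref{eq:step} is at most
\[
N-\delta\int r(x)\,dx-\delta\sigma+O(\eta)\sigma,
\]
again up to negligible terms. For small enough $\eta$, this is at most $N-\delta\int r(x)\,dx$. This completes the induction and the proof of Lemma~\ref{lem:main}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The general position assumption can be removed by symbolic perturbation~\cite{EM90}. We perturb all corners independently, treating $P$ and $Q$ as separate polygons even when $Q=-P$. An infinitesimal perturbation keeps each polygon simple. Every test has bounded degree and involves a bounded number of corners, so it still takes constant time. A vertex of the original Minkowski sum is the unique extreme point for an open set of directions, so its pair of corners remains wanted. The function $f$ of Corollary~\ref{cor:diam} is evaluated on the original coordinates.

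The constants in our algorithm are far too large for practical use, and it would be good to have a solution as short as the tangent algorithm of~\cite{AW18}. Randomness is used in two places, for the samples and for the order of the recursive calls, and we do not know whether the diameter can be found in linear time and constant workspace by a deterministic algorithm. Finally, our list contains some pairs that are not wanted. They do no harm when a convex function is maximized, but they prevent us from computing sums over the hull. Can the area of the convex hull of a simple polygon be found in linear time and constant workspace?

\begin{thebibliography}{99}
\small
\bibitem{AW18} M.~Abrahamsen and B.~Walczak. Common tangents of two disjoint polygons in linear time and constant workspace. \emph{ACM Trans.\ Algorithms} 15(1):12:1--12:21, 2018.
\bibitem{AMRW11} T.~Asano, W.~Mulzer, G.~Rote, and Y.~Wang. Constant-work-space algorithms for geometric problems. \emph{J.\ Comput.\ Geom.} 2(1):46--68, 2011.
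\bibitem{BKM18} B.~Banyassady, M.~Korman, and W.~Mulzer. Geometric algorithms with limited workspace: a survey. arXiv:1806.05868, 2018.
\bibitem{BKL15} L.~Barba, M.~Korman, S.~Langerman, K.~Sadakane, and R.~I. Silveira. Space--time trade-offs for stack-based algorithms. \emph{Algorithmica} 72(4):1097--1129, 2015.
\bibitem{BR94} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{Proc.\ 35th FOCS}, 276--287, 1994.
\bibitem{Cha99} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput.\ Geom.} 22:547--567, 1999.
\bibitem{CC07} T.~M. Chan and E.~Y. Chen. Multi-pass geometric algorithms. \emph{Discrete Comput.\ Geom.} 37:79--102, 2007.
\bibitem{CS89} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput.\ Geom.} 4:387--421, 1989.
\bibitem{EM90} H.~Edelsbrunner and E.~P. M\"ucke. Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms. \emph{ACM Trans.\ Graph.} 9(1):66--104, 1990.
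\bibitem{HP16} S.~Har-Peled. Shortest path in a polygon using sublinear space. \emph{J.\ Comput.\ Geom.} 7(2):19--45, 2016.
\bibitem{Jar73} R.~A. Jarvis. On the identification of the convex hull of a finite set of points in the plane. \emph{Inform.\ Process.\ Lett.} 2(1):18--21, 1973.
\bibitem{Mel87} A.~A. Melkman. On-line construction of the convex hull of a simple polyline. \emph{Inform.\ Process.\ Lett.} 25(1):11--12, 1987.
\bibitem{Sha78} M.~I. Shamos. \emph{Computational Geometry}. PhD thesis, Yale University, 1978.
\bibitem{Tou83} G.~T. Toussaint. Solving geometric problems with the rotating calipers. In \emph{Proc.\ IEEE MELECON}, 1983.
\end{thebibliography}

\end{document}
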